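\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
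\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Equidistribution of Heegner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jetchev and Kane that Galois orbits
of Heegner points on $X_0(N)$ equidistribute among the supersingular points
modulo an inert prime when the discriminant and the conductor both vary.
The proof uses no spinor genera, Shimura correspondence, mass formula or
earlier equidistribution theorem. It also does not quote the Duke--Iwaniec
bound or any subconvex estimate. We prove the necessary power saving directly,
by a version of Iwaniec's method in which H\"older's inequality and the divisor
bound take the place of estimates for Kloosterman sums, and no trace formula
is needed.
\end{abstract}

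\maketitle

\section{Introduction}

In their work on Mazur's conjecture, Cornut \cite{Cor} and Vatsal \cite{Vat}
determined how Heegner points of growing prime-power conductor are distributed
modulo an inert prime. Michel \cite{Mic} and Elkies, Ono and Yang \cite{EOY}
treated conductor one and growing discriminant. Jetchev and Kane \cite{JK} let
both parameters vary. Their argument, extended to Shimura curves by Saettone
\cite{Sae}, compares the genus and the spinor genus of a ternary form. It draws
on Vatsal's theorem and on results of Cornut--Jetchev, Jones and Schulze-Pillot.
For $N=1$, Herrero, Menares and Rivera-Letelier \cite[Thm.~5.7]{HMR} prove a
quantitative version, treating the conductor with Hecke correspondences.
In every proof known to us, the power saving in the discriminant is imported.
It comes either from the bound of Iwaniec \cite{Iwa} and Duke \cite{Duk} in
weight $3/2$, or from a period formula together with subconvexity, as in
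\cite{Mic,Zha}.

This paper gives a proof that includes the power saving. We compare two
supersingular points with each other, so that no main term has to be computed.
Apart from classical facts on elliptic curves and theta series, the inputs are
Sali\'e's evaluation of his sum, Rankin's 1939 bound in weight $2$ and Siegel's
bound for class numbers.

\subsection{Notation and hypotheses}
Fix $N\ge1$, a prime $\ell\nmid N$ and an embedding $\iota$ of
$\Qbar\subset\C$ into $\Qbar_\ell$. Let $\Omega_N$ consist of the pairs $(D,c)$
with the following properties: $D<0$ is a fundamental discriminant, the primes
dividing $N$ split in $K=\Q(\sqrt D)$, the prime $\ell$ is inert in $K$, and
$c\geq1$ is prime to $N$. Write $\cO_c$ for the order of conductor $c$ in $K$
and put $u_c=\#\cO_c^\times$. Choose an ideal $\n\subset\cO_1$ with
$\cO_1/\n\cong\Z/N\Z$.

A lattice $\Lambda\subset K$ has \emph{conductor} $c$ if its multiplier ring is
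$\cO_c$. The curve $\C/\Lambda$ and its subgroup killed by $\n\cap\cO_c$ then
define a Heegner point $x(\Lambda)\in X_0(N)$. By the theory of complex
multiplication \cite{Gro1}, the map $\Lambda\mapsto x(\Lambda)$ identifies
$\Pic(\cO_c)$ with the Galois orbit $\Gamma_{D,c}$ of $x(\cO_c)$ over $K$.
Since $\ell$ is inert, reduction through $\iota$ gives a map $\red_\ell$ from
$\Gamma_{D,c}$ to the finite set $S$ of supersingular points of
$X_0(N)(\Fbar_\ell)$ \cite{Deu}.

Implied constants may depend on $N$, $\ell$ and $\eps$. The small number
$\eps>0$ may change from line to line.

\subsection{Measures on the supersingular points}
A point $s\in S$ is a pair $(E,C)$, with $E$ supersingular and $C\subset E$
cyclic of order $N$. For $s'=(E',C')$, let $\Hom(s,s')$ be the group of
homomorphisms $E\to E'$ sending $C$ into $C'$. It is a lattice of rank $4$, on
which the degree is a positive definite quadratic form. Put $R_s=\Hom(s,s)$ and
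$w_s=\#R_s^\times$, and define
\[
\mu_\can(s)=\frac{1/w_s}{\sum_{s'\in S}1/w_{s'}},\qquad
\mu_{D,c}(s)=\frac{\#\{x\in\Gamma_{D,c}:\red_\ell(x)=s\}}{\#\Gamma_{D,c}}.
\]

\subsection{Main results}\mbox{}

\smallskip
\noindent\emph{1. Heegner points.}

\begin{thm}\label{thm:main}
Let $(D,c)\in\Omega_N$ and let $c_0$ be the prime-to-$\ell$ part of $c$. For
every $s\in S$,
\[
\mu_{D,c}(s)=\mu_\can(s)+O\bigl(|D|^{-1/4000}\,c_0^{-1/6}\bigr).
\]
In particular, $\mu_{D,c}\to\mu_\can$ as $|D|c_0^2\to\infty$.
\end{thm}

\begin{rem}
In \cite[Thm.~1.1]{JK} the limit is taken as $|D|c^2\to\infty$, and the proof
there assumes $\ell\nmid c$, so that $c=c_0$. Without that assumption one cannot
replace $c_0$ by $c$: by Lemma~\ref{lem:ell}, the distance from $\mu_{D,c}$ to
$\mu_\can$ does not depend on the power of $\ell$ in $c$. For example, if $N=1$,
$\ell=11$, $D=-4$ and $c$ is any power of $11$, then $\mu_{D,c}$ is concentrated
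at $j=1728$, a point of canonical measure $3/5$. For $N=1$, conductors divisible
by $\ell$ are also treated in \cite{HMR}.
\end{rem}

\noindent\emph{2. Gross points.}
A Gross point of conductor $c$ over $s$ is an $R_s^\times$-conjugacy class of
embeddings $f:\cO_c\to R_s$ that are optimal, meaning that
$f(K)\cap R_s=f(\cO_c)$. There are none if $\ell\mid c$, since $R_s$ is maximal
at $\ell$. For $\ell\nmid c$, let $\tilde\mu_{D,c}(s)$ be the proportion of them
that lie over $s$. We also recover \cite[Thm.~1.2]{JK}.

\begin{cor}\label{cor:gross}
For $\ell\nmid c$, Theorem~\ref{thm:main} holds with $\tilde\mu_{D,c}$ in place
of $\mu_{D,c}$.
\end{cor}

\noindent\emph{3. The method and its sources.}
The power saving is Theorem~\ref{thm:bound}, a weak form of the Duke--Iwaniec
bound. The plan of its proof is due to Iwaniec \cite{Iwa}: average over an
auxiliary prime level, evaluate the Sali\'e sums, and separate small factors of
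the modulus from large ones. We simplify it in two places (see \cite[\S3]{Wai}
for the usual argument).

First, the Petersson and Kuznetsov--Proskurin formulas and their Bessel
transforms are replaced by Cauchy's inequality against one compactly supported
Poincar\'e series. Second, Weil's bound is replaced by a high moment and a count
of divisors. This way of counting sums of reciprocals goes back to Karatsuba
\cite{Kar} and, on average over the modulus, to Fouvry and Shparlinski \cite{FS}
and Irving \cite{Irv}. Both devices are known, but we have not seen them used to
prove this bound. The price is a smaller exponent, which does not affect
equidistribution.

The remaining ideas are classical. The lifting lemma is Deuring's \cite{Deu}
(see also \cite[Prop.~2.7]{GZ}), the ternary lattices are adapted from Gross
\cite{Gro2}, and the comparison of theta series at the cusps is Siegel's. The
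passage from conductor $1$ to conductor $c$ follows Clozel and Ullmo \cite{CU};
compare \cite{HMR} and \cite[\S5]{JK}. We include the short proofs.

\section{Heegner points and embeddings}

\subsection{Deuring's correspondence}
Suppose that $\ell\nmid c$. A \emph{marked curve} is a supersingular curve $E$
over $\Fbar_\ell$ with an embedding $\cO_c\to\End(E)$ for which $\cO_c$ acts on
$\Lie(E)$ by the reduction map $\cO_c\to\Fbar_\ell$ attached to $\iota$. For
every $\cO_c$-stable lattice $\Lambda\subset K$, the reduction $E_\Lambda$ of
$\C/\Lambda$ is a marked curve.

\begin{lem}\label{lem:deuring}
The map $\Lambda\mapsto E_\Lambda$ is a bijection from homothety classes of
$\cO_c$-stable lattices to isomorphism classes of marked curves. Moreover,
$K\cap\End(E_\Lambda)$ is the multiplier ring of $\Lambda$.
\end{lem}

\begin{proof}
Reduction is bijective on torsion of order prime to $\ell$. An element
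$\beta\in\cO_1$ is an endomorphism of $\C/\Lambda$, or of $E_\Lambda$, exactly
when $c\beta$ kills the $c$-torsion. This gives the last assertion. As
$E_\Lambda$ has no point of order $\ell$, the separable $\cO_c$-linear isogenies
out of $E_\Lambda$ are the maps $E_\Lambda\to E_{\Lambda'}$, where
$\Lambda'\supset\Lambda$ is $\cO_c$-stable of index prime to $\ell$.

Let $E$ be a marked curve. All supersingular curves are isogenous, so the
Skolem--Noether theorem gives an $\cO_c$-linear isogeny
$\lambda:E_{\cO_c}\to E$. Take one of least degree. Its inseparable degree is
$1$ or $\ell$, since otherwise $\lambda$ would be divisible by $\ell$. In the
second case $\lambda$ is the Frobenius isogeny followed by a separable one, so
$\cO_c$ acts on $\Lie(E)$ by the $\ell$-th power of the reduction map. This is
impossible, because $\cO_c/\ell\cO_c=\F_{\ell^2}$. Hence $\lambda$ is separable
and $E$ is isomorphic to some $E_{\Lambda'}$.

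Now suppose that $E_\Lambda\cong E_{\Lambda'}$. The ring $\cO_c\otimes\Z_\ell$
is a discrete valuation ring with uniformizer $\ell$, so we may scale $\Lambda'$
to contain $\Lambda$ with index prime to $\ell$. The composite
$E_\Lambda\to E_{\Lambda'}\cong E_\Lambda$ commutes with $K$, so it is an
element $\beta\in K\cap\End(E_\Lambda)$. Comparing kernels gives
$\Lambda'=\beta^{-1}\Lambda$.
\end{proof}

\subsection{Points of conductor one}
Write $\cO_1=\Z[\tau]$, where $\tau=(t+\sqrt D)/2$ and $t\in\{0,1\}$. Let
$\rho\in\Z/N\Z$ be the class of $\tau$ modulo $\n$, and let $\eta\in\F_{\ell^2}$
be the reduction of $\tau$. We call $(t,\rho,\eta)$ the \emph{type} of $(D,\n)$.
There are only finitely many types.

Fix a type. For $s=(E,C)$, let $L_s\subset R_s$ be the rank $3$ lattice of
elements of trace zero, and put
\[
X_s=\{2\alpha-t:\ \alpha\in R_s,\ \Tr\alpha=t,\
\alpha \text{ acts as $\rho$ on $C$ and as $\eta$ on $\Lie(E)$}\}.
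\]
This is a union of cosets of $2N\ell L_s$ in $L_s$. Let $a_s(n)$ be the number
of its elements of degree $n$. The condition on $C$ is what separates
$\Gamma_{D,1}$ from the orbits belonging to other choices of $\n$.

\begin{prop}\label{prop:count}
If $(D,\n)$ has the given type, then
\[
a_s(|D|)=\frac{w_s}{u_1}\,\#\{x\in\Gamma_{D,1}:\red_\ell(x)=s\}.
\]
\end{prop}

\begin{proof}
The element $2\alpha-t$ has degree $|D|$ exactly when $\alpha$ and $\tau$ have
the same minimal polynomial. So $a_s(|D|)$ counts the markings
$\tau\mapsto\alpha$ of $E$ for which $\n=(N,\tau-\rho)$ kills $C$. By
Lemma~\ref{lem:deuring}, the $\n$-torsion of a marked curve has order $N$, so it
then equals $C$. By the same lemma, the $R_s^\times$-conjugacy classes of these
markings correspond to the classes $\Lambda\in\Pic(\cO_1)$ with
$\red_\ell(x(\Lambda))=s$. Each marking has stabilizer $\cO_1^\times$.
\end{proof}

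\section{Cusp forms of half-integral weight}

We write $e(x)=e^{2\pi ix}$ and $\|x\|$ for the distance from $x$ to $\Z$. A bar
over an integer denotes its inverse modulo the denominator of the fraction in
which it occurs. Let $4\mid M$. A modular form of weight $\nu/2$ on
$\Gamma_1(M)$ transforms by
\[
g(\gamma z)=\leg kd^{\nu}(kz+d)^{\nu/2}g(z),\qquad
\gamma=\begin{pmatrix}*&*\\k&d\end{pmatrix}\in\Gamma_1(M),
\]
with the conventions of \cite{Shi}. For $d>0$ the symbol is Jacobi's.

\begin{thm}\label{thm:bound}
Let $g=\sum\hat g(n)e(nz)$ be a cusp form of weight $3/2$ on $\Gamma_1(M)$. If
$-n$ is a fundamental discriminant, then $\hat g(n)\ll n^{1/2-1/3600+\eps}$.
\end{thm}

In this section constants may depend on $g$ and $M$, and we may assume that $n$
is large. The character $\chi=\leg{-n}{\cdot}$ is primitive modulo $n$. Put
\[
P=n^{1/15},\qquad \cP=\{p\text{ prime}:P<p\le2P,\ p\nmid Mn\},\qquad
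\omega(k)=\#\{p\in\cP:p\mid k\}.
\]

\subsection{A Poincar\'e series}
For positive multiples $k$ of $M$, let
\[
H(k)=\sum_{\substack{0<d<k,\ (d,k)=1\\ d\equiv1\ (M)}}
\leg kd e\Bigl(\frac{n(d+\bar d)}k\Bigr).
\]

\begin{lem}\label{lem:poincare}
There is a fixed bounded smooth function $\Phi$ on $(0,\infty)$, with
$\Phi(v)=0$ for $v\ge1$ and $\Phi'(v)\ll v^{-2}$, such that
\begin{equation}\label{eq:poincare}
|\hat g(n)|^2\ll n^{1/2}(\log n)\biggl(P+
\Bigl|\sum_{M\mid k}\omega(k)\frac{H(k)}k\,\Phi\Bigl(\frac kn\Bigr)\Bigr|\biggr).
\end{equation}
\end{lem}

\begin{proof}
Write $z=x+iy$. The function $G(z)=y^{3/4}g(z)$ is bounded, and transforms by
the unitary cocycle $j(\gamma,z)=\leg kd\bigl((kz+d)/|kz+d|\bigr)^{3/2}$. Fix a
nonzero smooth $\phi\ge0$ supported in $[1,2]$. For $p\in\cP$, let
$\Gamma=\Gamma_1(M)\cap\Gamma_0(p)$, let $\Gamma_\infty$ be its subgroup of
translations, and set
\[
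F(z)=\phi(ny)e(nx),\qquad
U(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{j(\gamma,z)}F(\gamma z).
\]
The sum is locally finite and has compact support modulo $\Gamma$. We take inner
products on $\Gamma\backslash\h$ with respect to $dx\,dy/y^2$. Unfolding gives
\[
\langle G,U\rangle=\hat g(n)\,n^{1/4}\int_1^2t^{-5/4}e^{-2\pi t}\phi(t)\,dt.
\]
Since $\Gamma$ has index $p+1$ in $\Gamma_1(M)$, we have
$\langle G,G\rangle\ll p$. By Cauchy's inequality,
\begin{equation}\label{eq:cauchy}
|\hat g(n)|^2/p\ll n^{-1/2}\langle U,U\rangle .
\end{equation}

Next we unfold $\langle U,U\rangle$. The identity coset contributes $O(n)$. Each
other double coset $\Gamma_\infty\gamma\Gamma_\infty$ contributes
\[
I(\gamma)=\int_\h\overline{j(\gamma,z)}F(\gamma z)\overline{F(z)}\,\frac{dx\,dy}{y^2},
\]
and $I(\gamma^{-1})=\overline{I(\gamma)}$. The double cosets with $k>0$ are
indexed by the multiples $k$ of $Mp$ and the integers $d$ occurring in $H(k)$.
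Substitute $z=(u-d)/k+it/n$. Then $w=kz+d=u+itk/n$ and
$\gamma z\equiv\bar d/k-1/(kw)\pmod1$, so
\[
I(\gamma)=\frac nk\leg kd e\Bigl(\frac{n(d+\bar d)}k\Bigr)\Phi\Bigl(\frac kn\Bigr),
\]
where, with $w=u+itv$,
\[
\Phi(v)=\iint\Bigl(\frac w{|w|}\Bigr)^{-3/2}\phi(t)\,\phi\Bigl(\frac t{|w|^2}\Bigr)\,
e\Bigl(-\frac uv\bigl(1+|w|^{-2}\bigr)\Bigr)\frac{du\,dt}{t^2}.
\]
On the support of the integrand, $1\le t\le2$ and $1/2\le|w|^2\le t$; in
particular $v^2\le1/t$. The stated properties of $\Phi$ follow. Thus
\[
\langle U,U\rangle=O(n)+2n\operatorname{Re}\sum_{Mp\mid k}\frac{H(k)}k\,
\Phi\Bigl(\frac kn\Bigr).
\]
Now sum \eqref{eq:cauchy} over $p\in\cP$. At most $15$ primes larger than $P$
divide $Mn$, so $\sum_{p\in\cP}1/p\gg1/\log n$ by Chebyshev's estimate.
\end{proof}

\subsection{An exponential sum}
For positive integers $a,b$, define
\[
\kappa(a,b)=\begin{cases}
\omega(ab)&\text{if }b\le P^2,\\
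\omega(a)&\text{if }a,b>P^2,\\
0&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:kappa}
\omega(ab)=\kappa(a,b)+\kappa(b,a)\qquad\text{if $(a,b)=1$ and $ab>P^4$.}
\end{equation}

\begin{lem}\label{lem:sum}
Let $r\le P$ be a positive multiple of $4$, and let $\xi:\Z\to\C$ have period
$r$ and satisfy $|\xi|\le1$. For $X\le n$ and either sign,
\[
\sum_{\substack{ab\le X\\(b,ra)=1}}\kappa(a,b)\,\xi(ab)\chi(ab)\,
e\Bigl(\pm\frac{4n\,\overline{ra}}b\Bigr)\ll r\,n^{1-1/450+\eps}.
\]
\end{lem}

\begin{proof}
\emph{1. The terms with $b\le P^2$.}
Expanding $\chi$ by Gauss sums shows that its sum over any finite arithmetic
progression with difference $h$, where $0<h<n$, has absolute value at most
\[
n^{-1/2}\sum_{x\in(\Z/n\Z)^\times}\|hx/n\|^{-1}\ll n^{1/2}\log n.
\]
(This is the P\'olya--Vinogradov argument. Modulo $1$, the numbers $hx/n$ are
nonzero multiples of $(h,n)/n$, each occurring at most $(h,n)$ times.) Write
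$\omega(ab)$ as a sum over $p\in\cP$, and fix $p$ and $b$. Apart from $\chi(a)$
and the condition $a\le X/b$, everything depends only on $a$ modulo $h=rpb$, and
$h\le 2rP^3<n$. There are $O(P^3)$ pairs $(p,b)$, so these terms contribute
$\ll rP^6n^{1/2}\log n=rn^{9/10}\log n$.

\smallskip
\emph{2. The terms with $a,b>P^2$.}
Expand $\omega(a)$ and write $a=pm$. The contribution is at most
\[
\sum_{\substack{m,b>P/2,\ mb\le n/P\\(b,rnm)=1}}\
\biggl|\sum_{\substack{p\in\cP\cap I_{m,b}\\p\nmid b}}
\xi(pmb)\chi(p)\,e\Bigl(\pm\frac{4n\,\overline{rmp}}b\Bigr)\biggr|
\]
for certain intervals $I_{m,b}\subset(P,2P]$. Split $p$ into residue classes
modulo $r$, so that $\xi$ comes out of the inner sum. Write the indicator
function of $I_{m,b}\cap\Z$ as
$\int_0^1\psi_{m,b}(\vartheta)e(p\vartheta)\,d\vartheta$, where
$|\psi_{m,b}(\vartheta)|\le\min(2P,\|\vartheta\|^{-1})$. Finally, split $m$ and
$b$ into dyadic ranges. At the cost of a factor $O(r\log^3n)$, we are left with
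\[
W=\sum_{\substack{A<m\le2A,\ B<b\le2B\\(b,rnm)=1}}
\bigl|f_b(\pm4n\,\overline{rm})\bigr|,\qquad
f_b(x)=\sum_{p\in\cP,\ p\nmid b}\alpha_p\,e\Bigl(\frac{x\bar p}b\Bigr).
\]
Here $A,B\ge P/2$ and $AB\le n/P$, inverses are taken modulo $b$, and the
coefficients $|\alpha_p|\le1$ do not depend on $m$ or $b$.

Since $4nr$ is a unit modulo $b$, each residue $x$ arises from $O(1+A/B)$ values
of $m$. H\"older's inequality and orthogonality give
\begin{equation}\label{eq:holder}
W^{30}\ll(AB)^{29}\Bigl(1+\frac AB\Bigr)\sum_{B<b\le2B}\ \sum_{x\bmod b}|f_b(x)|^{30}
\ll(AB)^{30}\Bigl(\frac1A+\frac1B\Bigr)J,
\end{equation}
where $J$ counts the tuples $(b,p_1,\dots,p_{30})$, with $b\le2B$ and
$p_i\in\cP$, for which $b$ divides the integer
\[
\Delta=p_1\cdots p_{30}\Bigl(\frac1{p_1}+\dots+\frac1{p_{15}}
-\frac1{p_{16}}-\dots-\frac1{p_{30}}\Bigr).
\]
We have $\Delta\ll n^2$, so a nonzero $\Delta$ has $O(n^\eps)$ divisors. If
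$\Delta=0$, then each prime occurs equally often with the two signs, because
$P>15$. This leaves $O(P^{15})$ choices of the primes. As $B\le n=P^{15}$, we
obtain
\[
J\ll P^{30}n^\eps+BP^{15}\ll P^{30}n^\eps.
\]
By \eqref{eq:holder}, $W\ll ABP\cdot P^{-1/30}n^\eps\le n^{1-1/450+\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
We use Sali\'e's formula \cite[Lem.~12.4]{IK}. If $(q,2t)=1$, then
\[
\sum_{d\in(\Z/q\Z)^\times}\leg dq e\Bigl(\frac{t(d+\bar d)}q\Bigr)
=\epsilon_q\sqrt q\leg tq\sum_{\substack{v\bmod q\\v^2\equiv1}}e\Bigl(\frac{2tv}q\Bigr),
\]
where $\epsilon_q$ is $1$ or $i$ according as $q\equiv1$ or $3\pmod4$.

In \eqref{eq:poincare}, write $k=rq$, where $(q,Mn)=1$ and every prime factor of
$r$ divides $Mn$. Then $M\mid r$ and $\omega(k)=\omega(q)$. The number of
possible $r\le n$ is at most
$n^\eps\prod_{p\mid Mn}(1-p^{-\eps})^{-1}\ll n^{2\eps}$. It therefore suffices
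to show that each $r$ contributes $O(n^{1/2-1/1800+\eps})$ to the sum over $k$.

Fix $r$. In $H(rq)$ we have $d\equiv1\pmod4$, so $\leg{rq}d=\leg rd\leg dq$. By
the Chinese remainder theorem, $H(rq)$ is the product of Sali\'e's sum with
$t\equiv n\bar r\pmod q$ and the sum
\[
\sum_{\substack{0<d<r,\ (d,r)=1\\d\equiv1\ (M)}}
\leg rd e\Bigl(\frac{n\bar q(d+\bar d)}r\Bigr).
\]
The latter has absolute value at most $r$. Like $\epsilon_q$ and $\leg{-r}q$, it
depends only on $q$ modulo $r$. Also $\leg{nr}q=\chi(q)\leg{-r}q$. The square
roots $v$ of $1$ correspond to the coprime factorizations $q=ab$, through
$v\equiv1\pmod a$ and $v\equiv-1\pmod b$. Hence
\begin{equation}\label{eq:salie}
\frac{H(rq)}{rq}=\frac{\xi(q)\chi(q)}{\sqrt q}\sum_{\substack{ab=q\\(a,b)=1}}\cE(a,b),
\qquad
\cE(a,b)=e\Bigl(\frac{2n\,\overline{rb}}a-\frac{2n\,\overline{ra}}b\Bigr),
\end{equation}
where $\xi$ has period $r$ and $|\xi|\le1$. We set $\xi(q)=0$ when $(q,r)>1$, so
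that the factor $\xi(q)\chi(q)$ enforces the condition $(q,Mn)=1$.

Let $Y=n^{1/900}$. By \eqref{eq:salie} and the divisor bound, the terms with
$q\le n/Y$ contribute $O(n^{1/2+\eps}Y^{-1/2})$, which is acceptable.

Terms with $q>n/Y$ occur only if $r<Y$, and \eqref{eq:kappa} applies to them.
Since $\cE(b,a)$ is the complex conjugate of $\cE(a,b)$,
\[
\omega(q)\sum_{\substack{ab=q\\(a,b)=1}}\cE(a,b)
=\sum_{\substack{ab=q\\(a,b)=1}}\kappa(a,b)\Bigl(\cE(a,b)+\overline{\cE(a,b)}\Bigr).
\]
The congruence
$\overline{rb}/a+\overline{ra}/b+\bar q/r\equiv1/(rq)\pmod1$ gives
\[
\cE(a,b)=e\Bigl(\frac{2n}{rq}\Bigr)\,e\Bigl(-\frac{2n\bar q}r\Bigr)\,
e\Bigl(-\frac{4n\,\overline{ra}}b\Bigr).
\]
Absorb the middle factor, or its conjugate, into $\xi$. We obtain the two sums
of Lemma~\ref{lem:sum}, restricted to $n/Y<q=ab\le n$ and weighted by
\[
q^{-1/2}\,\Phi(rq/n)\,e\bigl(\mp2n/(rq)\bigr).
\]
The functions $\Phi(v)$ and $e(\mp2/v)$ have total variation $O(Y/r)$ on
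$v\ge r/Y$. So the supremum and the total variation of the weight are
$O\bigl((Y/n)^{1/2}Y/r\bigr)$. By partial summation and Lemma~\ref{lem:sum},
these terms contribute
\[
\ll Y^{3/2}n^{1/2-1/450+\eps}=n^{1/2-1/1800+\eps},
\]
as required. \qed

\section{Theta series of supersingular points}

\subsection{Congruent lattices}
Consider pairs $(L,X)$, where $L$ is a lattice of rank $\nu\in\{3,4\}$ with a
positive definite quadratic form $Q:L\to\Z$, and $X\subset L$ is a union of
cosets of a sublattice of finite index. The series
$\theta_X(z)=\sum_{x\in X}e(Q(x)z)$ is a modular form of weight $\nu/2$ on some
$\Gamma(M)$ with $4\mid M$ \cite[Prop.~2.1]{Shi}. As it has period $1$, it is
modular on $\Gamma_1(M)$.

Call $(L,X)$ and $(L',X')$ \emph{congruent} if, for every sufficiently divisible
$m$, there is an isomorphism $L/mL\to L'/mL'$ that preserves the quadratic forms
modulo $m$ and carries $X/mL$ onto $X'/mL'$.

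\begin{lem}\label{lem:cusp}
If $(L,X)$ and $(L',X')$ are congruent, then $\theta_X-\theta_{X'}$ is a cusp
form.
\end{lem}

\begin{proof}
Let $\det L$ be the determinant of the bilinear form $Q(x+x')-Q(x)-Q(x')$. The
positive integers $\det L$ and $\det L'$ agree up to a unit modulo every
sufficiently divisible $m$, so they are equal. Let $u\in\Q$ and take $m$
sufficiently divisible, with $mu\in\Z$. Comparing the sum over each coset of
$mL$ with a Gaussian integral gives
\[
\lim_{y\to0}y^{\nu/2}\theta_X(u+iy)=m^{-\nu}(\det L)^{-1/2}\sum_{x\in X/mL}e(uQ(x)).
\]
The right side is the same for $X'$. Hence $\theta_X-\theta_{X'}$ vanishes at
the cusp $u$, and every cusp is equivalent to such a $u$.
\end{proof}

\subsection{Comparing two supersingular points}
We use the connectedness of the supersingular isogeny graph: for $s,s'\in S$ and
any prime $p\nmid N\ell$, some element of $\Hom(s,s')$ has degree a power of $p$
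\cite[\S3]{Rib}. Let $b_{s,s'}(n)$ be the number of elements of degree $n$ in
$\Hom(s,s')$.

\begin{prop}\label{prop:compare}
For all $s_0,s,s'\in S$, all types, all fundamental discriminants $D<0$ and all
$n\geq1$,
\[
a_s(|D|)-a_{s'}(|D|)\ll|D|^{1/2-1/3600+\eps},\qquad
b_{s_0,s}(n)-b_{s_0,s'}(n)\ll n^{4/5}.
\]
\end{prop}

\begin{proof}
Let $m$ be a multiple of $2N\ell$. Taking a prime $p\equiv1\pmod m$, we find
$\lambda\in\Hom(s,s')$ with $\deg\lambda\equiv1\pmod m$. Its dual $\hat\lambda$
lies in $\Hom(s',s)$. The maps
\[
L_s\to L_{s'},\ \ \beta\mapsto\lambda\beta\hat\lambda,\qquad\qquad
\Hom(s_0,s)\to\Hom(s_0,s'),\ \ \psi\mapsto\lambda\psi
\]
preserve the degree modulo $m$. Exchanging $\lambda$ and $\hat\lambda$ gives
their inverses modulo $m$. The first map sends $2\alpha-t\in X_s$ to
$2\alpha'-t$, where
\[
\alpha'=\lambda\alpha\hat\lambda-t(\deg\lambda-1)/2.
\]
This element has trace $t$. Since $N\ell$ divides $(\deg\lambda-1)/2$, it acts
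as $\rho$ on $C'$ and as $\eta$ on $\Lie(E')$. So $X_s$ is sent into $X_{s'}$,
and by symmetry $\hat\lambda$ sends $X_{s'}$ into $X_s$.

By Lemma~\ref{lem:cusp}, the two differences in the statement are Fourier
coefficients of cusp forms of weights $3/2$ and $2$, and only finitely many
forms occur. The first bound is now Theorem~\ref{thm:bound}. The second is
Rankin's theorem \cite{Ran}, by which the $n$-th coefficient of a cusp form of
weight $2$ on a congruence subgroup is $O(n^{4/5})$.
\end{proof}

\section{Distribution relations and equidistribution}

\subsection{Changing the conductor}
For $(m,N)=1$, the Hecke operator $T_m$ sends $(E,C)$ to the sum of its
quotients by the subgroups of $E$ of order $m$. Let $\cI(m)$ be the number of
ideals of norm $m$ in $\cO_1$, and put
\[
Z_c=\frac1{u_c}\sum_{x\in\Gamma_{D,c}}(x).
\]

\begin{lem}\label{lem:hecke}
For $(m,N)=1$ we have $T_mZ_1=\sum_{c\mid m}\cI(m/c)Z_c$.
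\end{lem}

\begin{proof}
For a fractional ideal $\fa$ of $\cO_1$, the divisor $T_mx(\fa)$ is the sum of
the points $x(\Lambda)$ over the sublattices $\Lambda\subset\fa$ of index $m$.
Their conductors divide $m$. Fix $\Lambda$ of conductor $c\mid m$. The point
$x(\Lambda)$ occurs in $T_mx(\fa)$ with multiplicity
\[
u_c^{-1}\,\#\{\alpha\in K^\times:\alpha\Lambda\subset\fa\text{ with index }m\}.
\]
As $\fa$ runs over representatives of $\Pic(\cO_1)$ and $\alpha$ over
$K^\times$, the ideal $\alpha^{-1}\fa$ runs $u_1$ times over all fractional
ideals. So the coefficient of $x(\Lambda)$ in $T_mZ_1$ is $u_c^{-1}$ times the
number of fractional ideals containing $\Lambda$ with index $m$. These are the
ideals containing $\cO_1\Lambda$ with index $m/c$, since $\Lambda$ is locally
principal over $\cO_c$ and hence $[\cO_1\Lambda:\Lambda]=c$. There are
$\cI(m/c)$ of them.
\end{proof}

The $\ell$-power Frobenius $\mathrm{Fr}$ permutes $S$ and preserves $\mu_\can$.

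\begin{lem}\label{lem:ell}
If $c=\ell^jc_0$, then $\mathrm{Fr}^j$ carries $\mu_{D,c}$ to $\mu_{D,c_0}$.
\end{lem}

\begin{proof}
The map $\Lambda\mapsto\cO_{c_0}\Lambda$ is a surjective homomorphism
$\Pic(\cO_c)\to\Pic(\cO_{c_0})$, so its fibers have equal size. The isogeny
$\C/\Lambda\to\C/\cO_{c_0}\Lambda$ has degree $\ell^j$ and respects the level
structures. Its reduction is purely inseparable, because the reduced curves are
supersingular. Hence
$\red_\ell(x(\cO_{c_0}\Lambda))=\mathrm{Fr}^j\red_\ell(x(\Lambda))$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ell} we may assume that $\ell\nmid c$. We regard measures on
$S$ as divisors with real coefficients. For such a divisor $Z=\sum z_s(s)$,
define the seminorm
\[
\osc Z=\max_{s,s'}|w_sz_s-w_{s'}z_{s'}|.
\]
It vanishes on $\mu_\can$. The number $w_s(\deg Z)\mu_\can(s)$ is the
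$\mu_\can$-average of the numbers $w_{s'}z_{s'}$, so
\begin{equation}\label{eq:osc}
|z_s-(\deg Z)\mu_\can(s)|\le\osc Z .
\end{equation}
Propositions~\ref{prop:count} and~\ref{prop:compare} give
\begin{equation}\label{eq:one}
\osc(\red_\ell Z_1)\ll|D|^{1/2-1/3600+\eps}.
\end{equation}

For $(m,N\ell)=1$, the operator $T_m$ commutes with reduction, and
\[
T_m(s_0)=\sum_{s\in S}\frac{b_{s_0,s}(m)}{w_s}\,(s).
\]
Thus $\osc T_m(s_0)\ll m^{4/5}$ by Proposition~\ref{prop:compare}. Duality gives
$b_{s_0,s}(m)=b_{s,s_0}(m)$, and $\deg T_m(s_0)$ does not depend on $s_0$.
Therefore $T_m\mu_\can$ is a multiple of $\mu_\can$. Applying $T_m$ to
$Z-(\deg Z)\mu_\can$ and using \eqref{eq:osc}, we find
\begin{equation}\label{eq:two}
\osc(T_mZ)\ll m^{4/5}\osc Z.
\end{equation}

Inverting Lemma~\ref{lem:hecke} gives $Z_c=\sum_{m\mid c}\cI^*(c/m)\,T_mZ_1$.
Here the $\cI^*(m)$ are the Dirichlet coefficients of $1/\zeta_K$, which are
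bounded by the divisor function. By \eqref{eq:one} and \eqref{eq:two},
\[
\osc(\red_\ell Z_c)\ll|D|^{1/2-1/3600+\eps}\,c^{4/5+\eps}.
\]
On the other hand, the class number formula for orders \cite[Thm.~7.24]{Cox} and
Siegel's bound $\#\Pic(\cO_1)\gg|D|^{1/2-\eps}$ \cite{Sie} give
\[
\deg Z_c=\frac{\#\Pic(\cO_1)}{u_1}\;c\prod_{p\mid c}\Bigl(1-\leg Dp\frac1p\Bigr)
\gg|D|^{1/2-\eps}c^{1-\eps}.
\]
Since $\mu_{D,c}=\red_\ell Z_c/\deg Z_c$, inequality \eqref{eq:osc} yields
\[
\mu_{D,c}(s)-\mu_\can(s)\ll|D|^{-1/3600+\eps}\,c^{-1/5+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gross}]
Let $s=(E,C)$. Of an embedding $\cO_c\to R_s$ and its complex conjugate, exactly
one is a marking of $E$, and conjugation by $R_s^\times$ preserves this
property. So we may count markings only. As $N\End(E)\subset R_s$ and $(c,N)=1$,
optimality in $R_s$ is the same as optimality in $\End(E)$. By
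Lemma~\ref{lem:deuring}, these Gross points correspond to pairs consisting of a
class $\Lambda\in\Pic(\cO_c)$ and an $\cO_c$-stable cyclic subgroup of order $N$
in $E_\Lambda[N]\cong\cO_1/N\cO_1$. There is one such subgroup for each choice
of $\n$, namely the $\n$-torsion. Hence $\tilde\mu_{D,c}$ is the average of the
measures $\mu_{D,c}$ over all choices of $\n$, and Theorem~\ref{thm:main}
applies to each of them.
\end{proof}

\begin{rem}
Siegel's bound is the only ineffective step. Granville's recent preprint
\cite[Cor.~3]{Gra}, which builds on OpenAI's exclusion of Siegel zeros, gives
the effective estimate $\#\Pic(\cO_1)\gg|D|^{1/2}/\log|D|$. Using it instead
makes the constant in Theorem~\ref{thm:main} effective. The proof above does not
depend on that work.
\end{rem}

\begin{thebibliography}{HMR21}

\bibitem[CU04]{CU} L.~Clozel and E.~Ullmo, \emph{\'Equidistribution des points de
Hecke}, Contributions to automorphic forms, geometry, and number theory, Johns
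Hopkins Univ. Press, 2004, 193--254.

\bibitem[Cor02]{Cor} C.~Cornut, \emph{Mazur's conjecture on higher Heegner
points}, Invent. Math. \textbf{148} (2002), 495--523.

\bibitem[Cox89]{Cox} D.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem[Deu41]{Deu} M.~Deuring, \emph{Die Typen der Multiplikatorenringe
elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14}
(1941), 197--272.

\bibitem[Duk88]{Duk} W.~Duke, \emph{Hyperbolic distribution problems and
half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem[EOY05]{EOY} N.~Elkies, K.~Ono and T.~Yang, \emph{Reduction of CM
elliptic curves and modular function congruences}, Int. Math. Res. Not. (2005),
no.~44, 2695--2707.

\bibitem[FS11]{FS} \'E.~Fouvry and I.~Shparlinski, \emph{On a ternary quadratic
form over primes}, Acta Arith. \textbf{150} (2011), 285--314.

\bibitem[Gra26]{Gra} A.~Granville, \emph{Consequences of ``No Siegel zeros''},
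arXiv:2611.40179.

\bibitem[Gro84]{Gro1} B.~Gross, \emph{Heegner points on $X_0(N)$}, Modular forms
(Durham, 1983), Horwood, 1984, 87--105.

\bibitem[Gro87]{Gro2} B.~Gross, \emph{Heights and the special values of
$L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987,
115--187.

\bibitem[GZ85]{GZ} B.~Gross and D.~Zagier, \emph{On singular moduli}, J. Reine
Angew. Math. \textbf{355} (1985), 191--220.

\bibitem[HMR21]{HMR} S.~Herrero, R.~Menares and J.~Rivera-Letelier,
\emph{$p$-Adic distribution of CM points and Hecke orbits. II: Linnik
equidistribution on the supersingular locus}, arXiv:2102.04865.

\bibitem[Irv13]{Irv} A.~J.~Irving, \emph{Average bounds for Kloosterman sums
over primes}, arXiv:1301.6372.

\bibitem[Iwa87]{Iwa} H.~Iwaniec, \emph{Fourier coefficients of modular forms of
half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
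Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[JK11]{JK} D.~Jetchev and B.~Kane, \emph{Equidistribution of Heegner
points and ternary quadratic forms}, Math. Ann. \textbf{350} (2011), 501--532.
We refer to the preprint, arXiv:0908.3905.

\bibitem[Kar95]{Kar} A.~A.~Karatsuba, \emph{Analogues of Kloosterman sums}, Izv.
Math. \textbf{59} (1995), 971--981.

\bibitem[Mic04]{Mic} P.~Michel, \emph{The subconvexity problem for
Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of
Math. \textbf{160} (2004), 185--236.

\bibitem[Ran39]{Ran} R.~A.~Rankin, \emph{Contributions to the theory of
Ramanujan's function $\tau(n)$ and similar arithmetical functions. II}, Proc.
Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

\bibitem[Rib90]{Rib} K.~Ribet, \emph{On modular representations of
$\mathrm{Gal}(\Qbar/\Q)$ arising from modular forms}, Invent. Math. \textbf{100}
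(1990), 431--476.

\bibitem[Sae25]{Sae} F.~M.~Saettone, \emph{Equidistribution of CM points on
Shimura curves and ternary theta series}, arXiv:2504.12131.

\bibitem[Shi73]{Shi} G.~Shimura, \emph{On modular forms of half integral
weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem[Sie35]{Sie} C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer
Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

\bibitem[Vat02]{Vat} V.~Vatsal, \emph{Uniform distribution of Heegner points},
Invent. Math. \textbf{148} (2002), 1--46.

\bibitem[Wai17]{Wai} F.~Waibel, \emph{Fourier coefficients of half-integral
weight cusp forms and Waring's problem}, arXiv:1706.09320.

\bibitem[Zha05]{Zha} S.-W.~Zhang, \emph{Equidistribution of CM-points on
quaternion Shimura varieties}, Int. Math. Res. Not. (2005), no.~59, 3657--3689.

\end{thebibliography}

\end{document}
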